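\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{newthe}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The Existence Problem for Minimal Flat Tori in Spheres Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Bryant, rationality of the Gram matrix decides whether a flat $2$-torus is a minimal surface of some round sphere. We show that in high dimensions no effective criterion exists. For every Diophantine set $\mathcal S\subset\QQ$ we construct an algebraic family of products of flat $2$-tori, of fixed dimension, whose member with parameter $t\in\QQ$ admits a minimal isometric immersion into a sphere exactly when $t\in\mathcal S$. With the recent Diophantine definition of $\ZZ$ in $\QQ$, this makes the existence problem undecidable in every sufficiently large dimension. We also introduce an invariant of Dehn type that solves the problem completely up to Cartesian powers, and we solve the problem itself for flat $3$-tori and for quadratic irrational tori of any dimension.
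\end{abstract}

\indent{\bf MSC(2020):\hspace{2mm} 53C42, 11U05, 11H55, 58J50}

\section{Introduction}
Minimal isometric immersions of space forms into spheres belong both to submanifold geometry and to spectral theory. By Takahashi's theorem \cite{Takahashi}, they are the isometric immersions into Euclidean space whose coordinates are Laplace eigenfunctions with one common positive eigenvalue.

For surfaces they were classified by Calabi \cite{Calabi}, Kenmotsu \cite{Kenmotsu} and Bryant \cite{Bryant}. In particular, a flat $2$-torus occurs if and only if its Gram matrix is a multiple of a rational matrix. Round spheres of all dimensions occur, and do Carmo and Wallach \cite{dCW} described the moduli of their immersions.

For flat tori of higher dimension, existence itself is the difficulty. L\"u, Wang and Xie \cite{LWX2} asked which flat $n$-tori admit such immersions. Using their variational characterization \cite{LWX1}, they proved that rational tori do, found irrational examples with $n=3$, and bounded the degree of irrationality in terms of $n$. Further special families appear in \cite{LZ,Yakovlev}. These results leave a wide gap between the sufficient condition (rational) and the necessary one (algebraic of bounded degree).

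In this paper we show that no algorithm can close this gap, and we determine what survives of Bryant's criterion. Write $T_Q$ for the flat torus whose dual lattice has Gram matrix $Q$. We call $T_Q$ \emph{minimal} if it admits a minimal isometric immersion into a round sphere of some dimension and some radius. Equivalently, a dilation of $T_Q$ admits one into a unit sphere, which is the convention of \cite{LWX2}. A set $\mathcal S\subset\QQ$ is \emph{Diophantine} if there is a rational polynomial $F$ such that $\mathcal S=\{t\in\QQ\mid F(t,\xi)=0\text{ for some }\xi\in\QQ^l\}$. Our main result is a universality theorem.

\begin{newthe}\label{thm-1}
Let $\mathcal S\subset\QQ$ be Diophantine, and let $K\subset\RR$ be a totally real number field whose degree is large enough in terms of $\mathcal S$. For every sufficiently large $n$ there is a symmetric $n\times n$ matrix $Q(t)$ over $K(t)$, defined and positive definite at every $t\in\QQ$, such that
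$$T_{Q(t)}\text{ is minimal}\iff t\in\mathcal S\qquad(t\in\QQ).$$
Each $T_{Q(t)}$ is a Riemannian product of circles and flat $2$-tori.
\end{newthe}

Hilbert's tenth problem over $\QQ$ was recently answered in the negative by OpenAI \cite{OAI}. Bhargava and Burungale \cite[Theorem A and Corollary 1.2]{BB} then proved that \emph{$\ZZ$ is Diophantine in $\QQ$, and hence every recursively enumerable subset of $\QQ$ is Diophantine}. See also \cite{Sun} and the references there. The next theorem is the only one of ours that uses this recent work.

\begin{newthe}\label{thm-2}
There are an integer $n_0$ and a real number field $K$ such that the following hold for each $n\ge n_0$.
\begin{itemize}
\item[(1)] No algorithm decides, given a positive definite $n\times n$ matrix $Q$ over $K$, whether $T_Q$ is minimal. This remains true if $T_Q$ is required to be a product of circles and flat $2$-tori, or if $Q$ is required to lie in a given nonempty open set of positive definite matrices.
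\item[(2)] No computable function of $Q$ bounds, for all minimal $T_Q$, the least volume of a minimal homothetic immersion of $T_Q$ into a unit sphere.
\end{itemize}
\end{newthe}

If the radius is prescribed, existence is a finite problem of linear programming. What cannot be predicted is the eigenvalue at which an immersion first appears.

The proof of Theorem~\ref{thm-1} starts from the fact that, over a number field, one eigenvalue equation splits into many rational quadratic equations. These cannot be chosen freely, because the Gram matrix of a minimal torus is a critical point of the determinant \cite{LWX1}. We measure the failure of criticality by the tensor
\begin{equation}\label{eq-D}
\D(Q)=\sum_{a,b}q_{ab}\otimes q^{ab}\in\RR\otimes_\QQ\RR,\qquad Q=(q_{ab}),\quad Q^{-1}=(q^{ab}).
\end{equation}
It is additive under Riemannian products, much as Dehn's invariant of polyhedra is additive under dissection. This allows us to restore criticality by multiplying with $2$-tori, while keeping control of the eigenfunctions. We call $Q$ \emph{balanced} if $\D(Q)$ is a pure tensor. For $n=2$ this is Bryant's condition. In general it is the exact answer up to powers.

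\begin{newthe}\label{thm-3}
For a flat $n$-torus $T=T_Q$ the following are equivalent:
\begin{itemize}
\item[(1)] $Q$ is balanced;
\item[(2)] some Riemannian power $T\times\cdots\times T$ is minimal;
\item[(3)] the $k$-fold power is minimal for every $k\ge n+3$.
\end{itemize}
Moreover, $T$ is a Riemannian factor of a minimal flat torus if and only if $Q$ is a multiple of a matrix with algebraic entries.
\end{newthe}

Every minimal torus is balanced, and so are all the tori of Theorem~\ref{thm-1}. After a dilation, a balanced $Q$ satisfies $\D(Q)=n\,(1\otimes1)$. It can then be written as
\begin{equation}\label{eq-comp}
Q=Q_0+\alpha_1Q_1+\cdots+\alpha_rQ_r,
\end{equation}
where the $Q_i$ are rational and $1,\alpha_1,\dots,\alpha_r$ is a basis of the $\QQ$-span of the entries of $Q$. The case $r=0$ is that of rational tori, which are minimal by \cite[Theorem 1]{LWX2}. Balanced quadratic irrational tori have $r=1$.

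\begin{newthe}\label{thm-4}
Let $Q$ be balanced, and scaled and written as in \eqref{eq-comp}.
\begin{itemize}
\item[(1)] If $r=1$, then $T_Q$ is minimal if and only if the quadratic form $Q_1$ has a rational zero outside its kernel.
\item[(2)] If $n=3$ and $r\ge2$, then $T_Q$ is minimal if and only if the following hold: $r=2$; the conics $Q_1=0$ and $Q_2=0$ meet in exactly four points; these have representatives $y_1,\dots,y_4\in\QQ^3$ on which $Q_0$ takes the same value; and $Q^{-1}$ is a nonnegative combination of the $y_jy_j^t$.
\end{itemize}
In particular, minimality of tori with algebraic Gram matrix is decidable for $n\le3$, and for quadratic irrational tori of any dimension.
\end{newthe}

We have not made $n_0$ explicit, and we do not know the first dimension in which the problem is undecidable.

Section~\ref{sec-pre} recalls the existence criterion and develops the tensor $\D$. Theorems~\ref{thm-1} and~\ref{thm-2} are proved in Section~\ref{sec-univ}, Theorem~\ref{thm-3} in Section~\ref{sec-power}, and Theorem~\ref{thm-4} in Section~\ref{sec-low}.

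\section{Preliminaries}\label{sec-pre}
We identify symmetric matrices with quadratic forms, and write $P[y]=y^tPy$ and $\langle P,Z\rangle=\tr(PZ)$. The cone spanned by a set consists of its finite nonnegative real combinations. Two elementary facts will be used often. An interior point of such a cone is interior to the cone spanned by a finite subset, and stays so when this subset is slightly perturbed. Every point of a rational affine subspace is a convex combination of arbitrarily close rational points of that subspace.

\subsection{Flat tori and the existence criterion}
For a positive definite $Q$, the torus $T_Q$ is $\RR^n/\ZZ^n$ with the constant metric $Q^{-1}$. Its eigenfunctions are $e^{2\pi i\,y\cdot u}$, $y\in\ZZ^n$, with eigenvalues $4\pi^2Q[y]$, and $T_{Q\oplus Q'}=T_Q\times T_{Q'}$. The following criterion is from \cite{LWX1} and \cite[Section 2]{LWX2}.

\begin{lemma}\label{lem-crit}
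$T_Q$ is minimal if and only if there are $\lambda>0$, finitely many $y_j\in\QQ^n$ and real numbers $c_j>0$ with
\begin{equation}\label{eq-crit}
Q[y_j]=\lambda,\qquad Q^{-1}=\sum_jc_jy_jy_j^t.
\end{equation}
\end{lemma}
\begin{proof}
By Takahashi's theorem, a minimal isometric immersion has the form $x=\sum a_ye^{2\pi i\,y\cdot u}$, where $y$ runs over the integer solutions of one equation $Q[y]=\lambda$. Averaging the induced metric over the torus gives $Q^{-1}=4\pi^2\sum|a_y|^2yy^t$. Conversely, clear denominators in \eqref{eq-crit} so that all $y_j\in\ZZ^n$. Then $x=\frac1{2\pi}(\sqrt{c_j}\,e^{2\pi i\,y_j\cdot u})_j$ is an isometric immersion by eigenfunctions with a common eigenvalue.
\end{proof}

We call $\lambda$ a \emph{level}. The lemma shows that minimality is unchanged when $Q$ is replaced by $g^tQg$ with $g\in GL(n,\QQ)$. On a factor that is repeated many times, the rank-one matrices in \eqref{eq-crit} can be replaced by arbitrary positive semidefinite ones.

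\begin{lemma}\label{lem-repeat}
Let $Q=A\oplus B^{\oplus k}$, where $B$ has size $b$, $k\ge b+3$, and $A$ may be absent. Suppose that there are rational vectors $x_j$, rational positive semidefinite matrices $Z_j$ and numbers $c_j\ge0$ with
$$A[x_j]+\langle B,Z_j\rangle=1,\qquad\sum_jc_jx_jx_j^t=A^{-1},\qquad\sum_jc_jZ_j=kB^{-1}.$$
Then $T_Q$ is minimal, with level $1$.
\end{lemma}
\begin{proof}
A rational positive semidefinite matrix $Z$ of size $b$ equals $\sum_{l=1}^kz_lz_l^t$ for some $z_l\in\QQ^b$, a fact due to Mordell \cite{Mordell}. Indeed, after diagonalizing $Z$ over $\QQ$, we need $b$ orthogonal vectors in $\QQ^k$ with prescribed squared lengths. They can be chosen one at a time, since a positive definite rational form in at least four variables represents every positive rational \cite[Chapter IV]{Serre}.

Decompose $Z_j$ in this way. The vector $y=(x_j,z_1,\dots,z_k)$ has $Q[y]=1$, and so do its images under permutations and sign changes of the $z_l$. The average of $yy^t$ over these images is $x_jx_j^t\oplus(Z_j/k)^{\oplus k}$. Summing with the weights $c_j$ gives \eqref{eq-crit}.
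\end{proof}

\subsection{An invariant of Dehn type}
Let $\mu:\RR\otimes_\QQ\RR\to\RR$ be multiplication, and put $v(a)=a\otimes a^{-1}$. From \eqref{eq-D},
$$\mu\D(Q)=n,\qquad\D(Q\oplus Q')=\D(Q)+\D(Q'),\qquad\D(aQ)=v(a)\D(Q).$$
So $Q$ is balanced exactly when $\D(Q)=n\,v(\lambda)$ for some $\lambda>0$, and $\lambda$ is then unique up to a rational factor.

\begin{defn}
We call $Q$ \emph{normalized} if $\D(Q)=n\,(1\otimes1)$. Let $\alpha_0=1,\alpha_1,\dots,\alpha_r$ be linearly independent over $\QQ$. If $Q=\sum_{i=0}^r\alpha_iQ_i$ with rational $Q_i$, we call the $Q_i$ the \emph{components} of $Q$.
\end{defn}

Since $\D(Q)=\sum_i\alpha_i\otimes\langle Q_i,Q^{-1}\rangle$, the matrix $Q$ is normalized if and only if
\begin{equation}\label{eq-norm}
\langle Q_i,Q^{-1}\rangle=0,\qquad1\le i\le r.
\end{equation}

\begin{proposition}\label{prop-nec}
If $T_Q$ is minimal with level $\lambda$, then $\D(Q)=n\,v(\lambda)$. If in addition $Q$ is normalized, then the vectors in \eqref{eq-crit} satisfy $Q_i[y_j]=0$ for $1\le i\le r$.
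\end{proposition}
\begin{proof}
The entries of $y_jy_j^t$ are rational, so they can be moved across the tensor sign. Hence $\D(Q)=\sum_jQ[y_j]\otimes c_j=\lambda\otimes\sum_jc_j$, and applying $\mu$ gives $\sum_jc_j=n/\lambda$. If $Q$ is normalized, then $\lambda\in\QQ$, and we compare coefficients in $\sum_i\alpha_iQ_i[y_j]=\lambda$.
\end{proof}

\begin{rem}\label{rem-alg}
Let $Q$ be normalized, and let $V$ be the $\QQ$-span of its entries. Then $1\in V$, because $\D(Q)\in V\otimes\RR$. This gives \eqref{eq-comp}, with linearly independent $Q_0,\dots,Q_r$. By \eqref{eq-norm}, the point $(\alpha_1,\dots,\alpha_r)$ is critical for $\log\det(Q_0+\sum t_iQ_i)$. The Hessian there, $-\tr(Q^{-1}Q_iQ^{-1}Q_j)$, is negative definite. Thus the point is a nondegenerate solution of polynomial equations over $\QQ$, and $Q$ is algebraic. This is the argument of \cite[Section 2.3]{LWX2}. For $n=2$ the equations are linear, so $r=0$.
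\end{rem}

\subsection{A family of flat $2$-tori}
Let $K=\QQ(\gamma)\subset\RR$ be a number field. Put $\mathcal I=\ker(\mu:K\otimes K\to K)$ and $\delta=\gamma\otimes1-1\otimes\gamma$. The complexification of $K\otimes K$ is a product of copies of $\CC$, indexed by pairs $(\sigma,\tau)$ of embeddings of $K$. The ideal $\mathcal I$ corresponds to the pairs with $\sigma\ne\tau$, where $\delta$ takes the nonzero value $\sigma\gamma-\tau\gamma$. Hence
\begin{equation}\label{eq-I}
\delta^2\,\mathcal I=\mathcal I.
\end{equation}
For positive $a\in K$ and positive $c\in\QQ$, define the positive definite matrix
$$H(a,c)=a\begin{pmatrix}c&c\gamma\\c\gamma&1+c\gamma^2\end{pmatrix},\qquad H(a,c)^{-1}=a^{-1}\begin{pmatrix}c^{-1}+\gamma^2&-\gamma\\-\gamma&1\end{pmatrix}.$$
Its invariant is an affine function of $c$:
\begin{equation}\label{eq-H}
\D(H(a,c))=v(a)\,(2+c\,\delta^2).
\end{equation}

\section{Universality of minimal flat tori}\label{sec-univ}
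In this section $K\subset\RR$ is totally real of degree $r+1\ge2$. Components are taken with respect to a basis $\alpha_0=1,\alpha_1,\dots,\alpha_r$ of $K$ such that
\begin{equation}\label{eq-basis}
\alpha_i>0\ \text{ for all }i,\qquad\sigma(\alpha_1)<0\ \text{ for every embedding }\sigma\ne\mathrm{id}.
\end{equation}
Such a basis exists because $K$ is dense in $K\otimes\RR=\prod_\sigma\RR$. In the same way we regard $K^r$ as the set of rational points of
$$\VV=K^r\otimes\RR=\prod_\sigma\RR^r.$$
Let $\VV_+$ be the set of points whose coordinate in the factor $\sigma=\mathrm{id}$ has positive entries. No condition is put on the other factors.

\subsection{Compensating factors}
We first show that products of $2$-tori with positive definite components can produce any point of $\VV_+$ as the left side of \eqref{eq-norm}, up to a multiple.

\begin{lemma}\label{lem-comp}
Let $\theta^*\in\VV_+$. There are an integer $L_0>0$, an open neighborhood $\mathcal U$ of $\theta^*$ in $\VV$, and a $\QQ$-affine map $\theta\mapsto P^\theta$ from $K^r$ to symmetric matrices over $K$ with the following property. For $\theta\in K^r\cap\mathcal U$, the matrix $P=P^\theta$ is a direct sum of $2\times2$ blocks, its components $P_0,\dots,P_r$ are positive definite, and
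$$\langle P_i,P^{-1}\rangle=L_0\theta_i,\qquad1\le i\le r.$$
Any positive multiple of $L_0$ can be used in its place.
\end{lemma}
\begin{proof}
Let $E=\mu^{-1}(\QQ)\subset K\otimes K$, and define $\pi:E\to K^r$ by
$$\pi\Big(\sum_{i=0}^r\alpha_i\otimes\theta_i\Big)=(\theta_1,\dots,\theta_r).$$
The kernel of $\pi$ is $\QQ\,(1\otimes1)$, and $\pi$ maps $\mathcal I$ isomorphically onto $K^r$. We need $\pi\D(P^\theta)=L_0\theta$.

Let $K_+$ be the set of $a=\sum_{i=0}^ra_i\alpha_i$ with all $a_i\in\QQ_{>0}$. For $a\in K_+$,
\begin{equation}\label{eq-piv}
\pi v(a)=\Big(\frac{(a_1,\dots,a_r)}{\sigma(a)}\Big)_\sigma,\qquad\sigma(a)=a_0+\sum_{i=1}^ra_i\,\sigma(\alpha_i).
\end{equation}
Let $C\subset\VV$ be the closure of the cone spanned by these points. We claim that $C\supset\VV_+$.

By continuity, $C$ contains the right side of \eqref{eq-piv} for all real $a_i>0$ at which no denominator vanishes. Fix $\sigma\ne\mathrm{id}$. By \eqref{eq-basis}, the hyperplane $\sigma(a)=0$ meets the open positive orthant of $\RR^{r+1}$. Take a point of the intersection that lies on no hyperplane $\tau(a)=0$ with $\tau\ne\sigma$. Approach it from either side, and multiply \eqref{eq-piv} by $|\sigma(a)|$. In the limit we obtain $\pm(a_1,\dots,a_r)$ in the factor $\sigma$, and zero in the other factors. These vectors fill an open subset of $\RR^r$, so $C$ contains the whole factor $\sigma$. Modulo all the factors $\sigma\ne\mathrm{id}$, the points \eqref{eq-piv} give a dense set of rays in the positive orthant. This proves the claim.

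A convex set and its closure have the same interior. Hence $\theta^*$ is interior to the cone spanned by $\pi v(a^1),\dots,\pi v(a^p)$ for some $a^1,\dots,a^p\in K_+$. The element $1\otimes1$ is a limit in $E\otimes\RR$ of elements $v(a)$ with $a\in K_+$. So, after enlarging the list, we may assume that the $v(a^j)$ span $E$. By \eqref{eq-I}, the $\delta^2v(a^j)$ then span $\mathcal I$.

For $a\in K_+$, the $i$-th component of $H(a,c)$ has upper left entry $ca_i$ and determinant $ca_i^2+O(c^2)$. So there is $c_0>0$ such that all components of all $H(a^j,c)$ are positive definite when $0<c<c_0$. For $m,c\in\RR^p$ put
$$\Phi(m,c)=\sum_{j=1}^pm_j\Big(2\,\pi v(a^j)+c_j\,\pi\big(\delta^2v(a^j)\big)\Big)\in\VV.$$
If $c^*\in(0,c_0)^p$ is small, then $\theta^*=\Phi(m,c^*)$ for some $m$ with all $m_j>0$. The affine map $\Phi(m,\cdot)$ is surjective. We may therefore move $m$ to a nearby rational point and adjust $c^*$ within $(0,c_0)^p$ so that the equation still holds.

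Now $\Phi(m,\cdot)$ is defined over $\QQ$, so it has an affine right inverse $\theta\mapsto c(\theta)$ defined over $\QQ$. Adding a rational vector from the kernel of its linear part, we can make $c(\theta^*)$ so close to $c^*$ that it lies in $(0,c_0)^p$. Let $\mathcal U$ be the preimage of $(0,c_0)^p$, and let $L_0$ be any common denominator of the $m_j$. By \eqref{eq-H}, the matrix
$$P^\theta=\bigoplus_{j=1}^pH(a^j,c_j(\theta))^{\oplus L_0m_j}$$
has the required properties.
\end{proof}

\subsection{Flat tori attached to quadratic inequalities}
For a tuple $q=(q_1,\dots,q_r)$ of rational quadratic forms on $\RR^m$, let $\Gamma(q)$ be the cone spanned by
$$\{xx^t\mid x\in\QQ^m,\ q_i[x]\le0\text{ for all }i\}.$$
The next proposition turns membership in this cone into minimality of a torus.

\begin{proposition}\label{prop-real}
Let $q^0$ be such a tuple with $q^0_1=-I_m$. Suppose that a positive definite matrix $S$ and a vector $x_0\in\QQ^m$ satisfy
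$$\langle q^0_i,S\rangle<0,\qquad q^0_i[x_0]<0,\qquad1\le i\le r.$$
Let $\mathcal N$ be an open neighborhood of $S$. Then there are a neighborhood $\mathcal V$ of $q^0$ and a symmetric matrix $Q(q)=A(q)\oplus R(q)$, whose entries are rational functions of $q$ over $K$ without poles in $\mathcal V$, with the following properties. The block $A(q)$ has size $m$, and $R(q)$ is a direct sum of blocks of size at most $2$. For every rational $q\in\mathcal V$, the matrix $Q(q)$ is positive definite and normalized, $A(q)^{-1}\in\mathcal N$, and for each $e\ge0$:
\begin{itemize}
\item[(a)] if $T_{Q(q)\oplus I_e}$ is minimal, then $A(q)^{-1}\in\Gamma(q)$;
\item[(b)] if $A(q)^{-1}-x_0x_0^t\in\Gamma(q)$, then $T_{Q(q)\oplus I_e}$ is minimal.
\end{itemize}
If $S$ and all $q_i^0,q_i$ are block diagonal for one partition of the coordinates, then so is $A(q)$.
\end{proposition}
\begin{proof}
{\bf Construction.} Multiply $\alpha_2,\dots,\alpha_r$ by a small positive rational. Since $q_1^0=-I_m$, this lets us assume, along with \eqref{eq-basis}, that
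$$M_\sigma=\sum_{i=1}^r(\sigma(\alpha_i)-\alpha_i)\,q_i^0$$
is positive definite for every $\sigma\ne\mathrm{id}$. Choose positive rationals $g_1,\dots,g_r$ with
$$0<-\langle q_i^0,S\rangle-g_i/\alpha_i<-q_i^0[x_0].$$
Let $\theta^*\in\VV_+$ have entries $-\langle q_i^0,S\rangle-g_i/\alpha_i$ in the factor $\mathrm{id}$, and entries $-g_i/\sigma(\alpha_i)$ in each factor $\sigma\ne\mathrm{id}$. Apply Lemma~\ref{lem-comp}, with $L_0$ such that all $L_0g_i$ are integers. Put
$$B^\theta=(1)\oplus\alpha_1I_{L_0g_1}\oplus\cdots\oplus\alpha_rI_{L_0g_r}\oplus P^\theta,$$
and let $b$ be its size. For $\theta\in K^r\cap\mathcal U$, this matrix is positive definite and all its components are positive semidefinite.

For an integer $k>0$ let $L=kL_0$. Choose a rational symmetric matrix $A_0$ within $1/L$ of $S^{-1}-L\sum_i\alpha_iq_i^0$, keeping the zero entries equal to zero. Define
$$A(q)=A_0+L\sum_{i=1}^r\alpha_iq_i,\qquad\theta_i(q)=-\langle q_i,A(q)^{-1}\rangle-\frac{g_i}{\alpha_i}.$$
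As $k\to\infty$ we have $A(q^0)\to S^{-1}$. For $\sigma\ne\mathrm{id}$ we have $\sigma A(q^0)=LM_\sigma+O(1)$, so $(\sigma A(q^0))^{-1}\to0$. Hence $\theta(q^0)\to\theta^*$ in $\VV$. Fix $k\ge b+3$ so large that, at $q=q^0$, the matrix $A(q)$ is positive definite, its conjugates are invertible, and
\begin{equation}\label{eq-open}
A(q)^{-1}\in\mathcal N,\qquad\theta(q)\in\mathcal U,\qquad\theta_i(q)<-q_i[x_0]\quad(1\le i\le r).
\end{equation}
The coordinates of $\theta(q)$ in a $\QQ$-basis of $K^r$ are rational functions of $q$ over $\QQ$, with denominator $\prod_\sigma\det\sigma A(q)$. So all these conditions persist on a neighborhood $\mathcal V$ of $q^0$. Set
$$Q(q)=A(q)\oplus\big(B^{\theta(q)}\big)^{\oplus k},\qquad n=m+kb.$$
From now on fix a rational $q\in\mathcal V$ and drop it from the notation. For $i\ge1$,
$$\langle Q_i,Q^{-1}\rangle=L\langle q_i,A^{-1}\rangle+Lg_i/\alpha_i+L\theta_i=0.$$
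So $Q$ is normalized, and so is $Q\oplus I_e$. The assertion about blocks is clear from the formula for $A$.

{\bf Proof of (a).} Take a solution of \eqref{eq-crit} for $Q\oplus I_e$, and let $x_j$ consist of the first $m$ coordinates of $y_j$. For $i\ge1$, the $i$-th component of $Q\oplus I_e$ is the direct sum of $Lq_i$ and a positive semidefinite form. It vanishes at $y_j$ by Proposition~\ref{prop-nec}, so $q_i[x_j]\le0$. The upper left block of \eqref{eq-crit} reads $A^{-1}=\sum c_jx_jx_j^t$. Hence $A^{-1}\in\Gamma(q)$.

{\bf Proof of (b).} By \eqref{eq-open}, $\langle P_i,kP^{-1}\rangle=L\theta_i<-Lq_i[x_0]$ for $i\ge1$. So $kP^{-1}$ is a convex combination of rational positive definite matrices $W$ with $\langle P_i,W\rangle<-Lq_i[x_0]$. Pair each of these with $x_0$, and pair the vectors in a representation of $A^{-1}-x_0x_0^t\in\Gamma(q)$ with $W=0$. This gives nonzero rational pairs $(x_j,W_j)$, $j\ge1$, with $W_j\ge0$, and weights $c_j>0$, such that
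$$\sum_jc_jx_jx_j^t=A^{-1},\qquad\sum_jc_jW_j=kP^{-1},\qquad z_{ji}:=-Lq_i[x_j]-\langle P_i,W_j\rangle\ge0.$$
The definition of $\theta_i$ gives $\sum_jc_jz_{ji}=Lg_i/\alpha_i$. The number
$$\ell_j:=A[x_j]+\langle P,W_j\rangle+\sum_{i=1}^r\alpha_iz_{ji}=A_0[x_j]+\langle P_0,W_j\rangle$$
is positive by the first expression and rational by the second. The first also gives
$$\sum_jc_j\ell_j=m+k(b-1)=n-k.$$

Replacing $(c_j,x_j,W_j)$ by $(c_j\rho_j^{-2},\rho_jx_j,\rho_j^2W_j)$ with suitable $\rho_j\in\QQ$, we may assume $1-k/n\le\ell_j\le1$. Then $\sum c_j\le n$. Add one more pair $(x,W)=(0,0)$, for which $\ell=0$, with the weight that makes $\sum c_j=n$. Define
$$Z_j=(1-\ell_j)\oplus\frac{z_{j1}}{L_0g_1}I_{L_0g_1}\oplus\cdots\oplus\frac{z_{jr}}{L_0g_r}I_{L_0g_r}\oplus W_j.$$
These matrices are rational and positive semidefinite, and $A[x_j]+\langle B,Z_j\rangle=1$. Block by block, $\sum c_jZ_j=kB^{-1}$. By Lemma~\ref{lem-repeat}, $T_Q$ is minimal with level $1$. Adding the $e$ new coordinate vectors to \eqref{eq-crit}, each with weight $1$, shows that $T_{Q\oplus I_e}$ is minimal.
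\end{proof}

\subsection{Encoding a Diophantine set}
We put the equations in a bounded homogeneous form. The reduction to degree two is Skolem's, and the use of Pell's equation to exclude solutions at infinity is a classical device; see \cite{Matiyasevich}.

\begin{lemma}\label{lem-dio}
Let $\mathcal S\subset\QQ$ be Diophantine. There are integers $J,N$ and a partition of the coordinates of $\RR^N$ into sets of size at most $2$ with the following property. For every $\epsilon>0$ there are quadratic forms $f_1,\dots,f_J$ in $(u,z)\in\RR\times\RR^N$, whose coefficients are affine functions of $t$ over $\QQ$, such that:
\begin{itemize}
\item[(1)] each $f_j$ is a multiple of $u^2$ plus a form in $z$ that is block diagonal for the partition;
\item[(2)] for $t\in\QQ$, the $f_j$ have a common nonzero rational zero if and only if $t\in\mathcal S$;
\item[(3)] every common real zero satisfies $|z|\le\epsilon|u|$.
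\end{itemize}
\end{lemma}
\begin{proof}
Introduce a new unknown for $t$ and for each step in the evaluation of the defining polynomial, and replace products using $2ab=(a+b)^2-a^2-b^2$. Then $t\in\mathcal S$ is equivalent to the rational solvability of a system
$$\sum_l(a_{jl}\xi_l+b_{jl}\xi_l^2)+c_j+d_jt=0$$
with rational coefficients. Consider the homogeneous system
\begin{gather*}
\sum_l(a_{jl}h_l\xi_l+b_{jl}\xi_l^2)+(c_j+d_jt)h^2=0,\qquad h_l^2=h^2,\\
u^2=h^2+2w_0^2,\qquad u^2=\sum_l\xi_l^2+w_1^2+w_2^2+w_3^2+w_4^2.
\end{gather*}
Its only mixed terms are the $h_l\xi_l$. If a rational solution has $h=0$, then $u=w_0=0$, and so all unknowns vanish. If it has $h\ne0$, then the numbers $\xi_l/h_l$ solve the original system. Conversely, given a solution $\xi$ of the original system, take $h=h_l=1$, take a solution of $u^2-2w_0^2=1$ with $u\ge|\xi|$, and apply the four-square theorem.

In every real solution, all unknowns are bounded in absolute value by $|u|$. Let $z$ be the vector of unknowns other than $u$, multiplied by a sufficiently small positive rational.
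\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Take $J,N$ from Lemma~\ref{lem-dio}, and let $K$ have degree $r+1$ with $r\ge2J+3$. Use coordinates $x=(u,s,z)$ on $\RR^m$, where $m=N+2$. Given quadratic forms $f_1,\dots,f_J$ in $(u,z)$, define a tuple $q$ by
$$q_1=-|x|^2,\quad q_2=us-s^2,\quad q_3=s^2-2us,\quad q_{3+j}=f_j-s^2,\quad q_{3+J+j}=-f_j-s^2,$$
and $q_i=q_1$ for $i>2J+3$. The inequalities $q_i\le0$ split into two separate alternatives:
\begin{equation}\label{eq-alt}
\text{either}\quad s\ne0\ \text{ and }\ \tfrac12\le u/s\le1,\qquad\text{or}\quad s=0\ \text{ and }\ f_1=\cdots=f_J=0.
\end{equation}
We will arrange that a minimal immersion needs a nonzero vector of the second kind, and that any one such vector is enough.

Let $q^0$ be the tuple in which all $f_j=0$. All $q_i^0$ are negative on the open cone
$$\mathcal O=\{(u,s,z)\mid0<s/2<u<s,\ |z|<s\}.$$
Let $\Gamma_0$ be the cone spanned by the $xx^t$ with $x\in\mathcal O\cap\QQ^m$. These matrices span all symmetric matrices, so $\Gamma_0$ has an interior point $S_0$, which is positive definite. Averaging over the sign changes of the coordinates of $z$, we may assume that $S_0$ is the direct sum of a $(u,s)$-block and a diagonal matrix. Put
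$$x_0=(2,3,0)\in\mathcal O,\qquad e_1=(1,0,0),\qquad S=S_0+x_0x_0^t+\tau\,e_1e_1^t,$$
where $\tau>0$ is so large that $S_{uu}>S_{ss}$. Since $q_i^0[e_1]\le0$, we have $\langle q_i^0,S\rangle<0$ for all $i$. By continuity, there are an open neighborhood $\mathcal N$ of $S$ and $\epsilon>0$ such that
\begin{equation}\label{eq-N}
S'_{uu}>S'_{ss},\qquad S'-x_0x_0^t-\tau\,xx^t\in\Gamma_0
\end{equation}
whenever $S'\in\mathcal N$ and $x=(1,0,z)$ with $|z|\le\epsilon$.

Apply Proposition~\ref{prop-real} to $q^0,S,x_0,\mathcal N$ to obtain $\mathcal V$ and $Q(q)$. Take the forms $f_j$ that Lemma~\ref{lem-dio} gives for this $\epsilon$, and multiply them by $\epsilon'/(1+t^2)$ with a small rational $\epsilon'>0$. This does not change their zeros. It ensures that, for every $t\in\QQ$, the resulting tuple $q(t)$ lies in $\mathcal V$ and $|f_j|\le\frac12(u^2+|z|^2)$. Then $|f_j|<s^2$ on $\mathcal O$, so $\Gamma_0\subset\Gamma(q(t))$. For any $e\ge0$ set
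$$Q(t)=Q(q(t))\oplus I_e,\qquad S'=A(q(t))^{-1}\in\mathcal N.$$
The matrix $Q(t)$ has entries in $K(t)$ and is a direct sum of blocks of size at most $2$.

Suppose that $t\in\mathcal S$. By Lemma~\ref{lem-dio}, the $f_j$ have a common rational zero $(1,z)$ with $|z|\le\epsilon$. The vector $x=(1,0,z)$ satisfies all the inequalities $q_i(t)[x]\le0$. By \eqref{eq-N}, $S'-x_0x_0^t\in\Gamma(q(t))$. So $T_{Q(t)}$ is minimal, by Proposition~\ref{prop-real}(b).

Suppose that $t\notin\mathcal S$. Then the second alternative in \eqref{eq-alt} has only the rational solution $x=0$. So every rational solution of the inequalities has $u^2\le s^2$, and every $X\in\Gamma(q(t))$ has $X_{uu}\le X_{ss}$. By \eqref{eq-N}, $S'\notin\Gamma(q(t))$. So $T_{Q(t)}$ is not minimal, by Proposition~\ref{prop-real}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Let $\mathcal S\subset\mathbb N$ be recursively enumerable but not recursive. It is Diophantine by \cite{BB}. Fix $K$ as in Theorem~\ref{thm-1}, and let $n_0$ be such that the theorem holds for $n\ge n_0$. The map $t\mapsto Q(t)$ is computable, so an algorithm for minimality would decide $\mathcal S$.

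The orbit $\{g^tQg\mid g\in GL(n,\QQ)\}$ is dense among positive definite matrices. A search through the matrices $g$ therefore moves $Q(t)$ into a fixed open rational box inside the given open set, without changing minimality. This proves (1).

A minimal homothetic immersion into a unit sphere that uses integer vectors with $Q[y]=\lambda$ has volume $(4\pi^2\lambda/n)^{n/2}(\det Q)^{-1/2}$. A computable bound on the volume would leave finitely many integer vectors and levels. For these, \eqref{eq-crit} is decidable by linear programming over $K$. This contradicts (1).
\end{proof}

\begin{rem}
By \cite[Theorem 3]{LWX2}, the target may be fixed to be a sphere of dimension $n^2+n-1$. By \cite{EI}, a closed Riemannian manifold is minimal in a sphere exactly when its metric is critical for some volume-normalized Laplace eigenvalue. So this property of flat metrics is undecidable as well.
\end{rem}

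\section{Powers and factors of flat tori}\label{sec-power}
\begin{proof}[Proof of Theorem~\ref{thm-3}]
Clearly (3) implies (2). Since $\D(Q^{\oplus k})=k\D(Q)$, Proposition~\ref{prop-nec} shows that (2) implies (1).

Assume (1), and scale $Q$ to be normalized. By \eqref{eq-norm}, $Q^{-1}/n$ lies in the rational affine space
$$\{Z\mid\langle Q_0,Z\rangle=1,\ \langle Q_1,Z\rangle=\cdots=\langle Q_r,Z\rangle=0\}.$$
So it is a convex combination of rational positive definite points $Z_j$ of this space, and these satisfy $\langle Q,Z_j\rangle=1$. Multiply the weights by $nk$ and apply Lemma~\ref{lem-repeat} with $B=Q$ and no block $A$. This gives (3).

A factor of a minimal flat torus is algebraic up to scale, by Proposition~\ref{prop-nec} and Remark~\ref{rem-alg}. Conversely, let $Q$ have entries in a number field $K\subset\RR$, not necessarily totally real. We may assume $K\ne\QQ$. We claim that the elements $\delta^2v(a)$, for positive $a\in K$, span $\mathcal I\otimes\RR$ as a cone.

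Let $\phi$ be a linear functional on $\mathcal I\otimes\RR$ that is nonnegative on them. Then
$$\phi(\delta^2v(a))=\sum_{\sigma\ne\tau}\phi_{\sigma\tau}\,(\sigma\gamma-\tau\gamma)^2\,\frac{\sigma(a)}{\tau(a)}\ge0,$$
where the $\phi_{\sigma\tau}\in\CC$ are the coefficients of $\phi$. As $v(-a)=v(a)$, this inequality extends by density to the group $(K\otimes\RR)^\times$. The characters $\sigma/\tau$ of this group are distinct. Each is nontrivial on the maximal compact subgroup: change the sign at one place if $\sigma$ and $\tau$ belong to different places, and multiply by $i$ if $\tau=\bar\sigma$. So the nonnegative function above has mean zero on every coset of that subgroup, and it vanishes identically. By independence of characters, $\phi=0$. This proves the claim.

Choose $a^1,\dots,a^p$ such that the $\delta^2v(a^j)$ already span $\mathcal I\otimes\RR$ as a cone. Every element of $\mathcal I$ is then a combination of them with positive rational coefficients. In particular we can solve
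$$\sum_jc_j\,\delta^2v(a^j)=(n+2p)(1\otimes1)-\D(Q)-2\sum_jv(a^j)$$
with $c_j\in\QQ_{>0}$, since $\mu$ annihilates the right side. By \eqref{eq-H}, $Q\oplus\bigoplus_jH(a^j,c_j)$ is normalized. A power of its torus is minimal, and has $T_Q$ as a factor.
\end{proof}

\section{Quadratic irrational tori and flat $3$-tori}\label{sec-low}
In this section $Q$ is normalized and written as in \eqref{eq-comp}.

\subsection{The case $r=1$}
By Remark~\ref{rem-alg}, the irrational number $\alpha_1$ is a simple zero of the derivative of the rational polynomial $\det(Q_0+tQ_1)$. The degree of this polynomial is at most the rank of $Q_1$, so the rank is at least $3$. Hence the smooth locus $X\subset\mathbb P^{n-1}$ of the quadric $Q_1=0$ is geometrically irreducible. The condition in Theorem~\ref{thm-4}(1) says that $X(\QQ)\ne\emptyset$. If it holds, projection from a rational point shows that $X(\QQ)$ is dense in $X(\RR)$.

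On the real quadric we have $Q_0=Q>0$. For $p=[y]\in X(\QQ)$, let $\kappa(p)$ be the class of $Q_0[y]$ in $\QQ^\times/\QQ^{\times2}$. Points with the same class have rational representatives of a common level.

The elliptic curves below already appear, for $n=3$, in a remark of \cite[Section 4.2]{LWX2}. Spreading rational points along such curves is a standard device; see for example \cite{KW}. We use Mazur's theorem \cite{Mazur} that a rational torsion point of an elliptic curve over $\QQ$ has order at most $12$.

\begin{lemma}\label{lem-dense}
If $X(\QQ)\ne\emptyset$, then some fiber of $\kappa$ is dense in $X(\RR)$.
\end{lemma}
\begin{proof}
Consider the complex variety $\mathcal F$ of pairs $(p,\Pi)$, where $\Pi$ is a projective plane on which $Q_1$ is nondegenerate and $p$ lies on the conic $C_\Pi=X\cap\Pi$. It is a nonempty open subset of a Grassmann bundle over $X$, so it is irreducible. Let $E_\Pi\to C_\Pi$ be the double cover $w^2=Q_0[y]$. When $E_\Pi$ is smooth, it has genus one.

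Call $(p,\Pi)$ \emph{bad} if $E_\Pi$ is smooth and the difference of the two points over $p$ has order at most $12$ in its Jacobian. This is a constructible condition. With a ramification point as origin, the two points are negatives of each other. So each $\Pi$ has only finitely many bad $p$, and the bad pairs lie in a proper subvariety of $\mathcal F$. Since $X(\QQ)$ is Zariski dense, we can choose $p=[y]\in X(\QQ)$ such that the bad planes through $p$ lie in a proper subvariety of the Grassmannian of planes through $p$.

Let $U\subset X(\RR)$ be open and nonempty. Consider the real planes $\Pi\ni p$ on which $Q_1$ is nondegenerate and whose conic meets $U$. They form an open set. To see that it is nonempty, choose $p'\in U$ off the tangent hyperplane at $p$. The points $p,p'$ span a hyperbolic plane for $Q_1$, which extends to a nondegenerate $3$-dimensional subspace because the rank is at least $3$. So we can choose such a plane $\Pi$ that is rational and not bad. It remains to show that the points of class $\kappa(p)$ are dense in $C_\Pi(\RR)$.

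Parametrize $C_\Pi$ by $\mathbb P^1$ over $\QQ$. Then $Q_0$ becomes a positive definite binary quartic. If $E_\Pi$ is singular, the quartic has a multiple root, which is not real. The quartic is then a rational constant times the square of a rational quadratic form. So $\kappa$ is constant on the dense set $C_\Pi(\QQ)$.

If $E_\Pi$ is smooth, consider its twist $E'$ given by $cw^2=Q_0$, where $c=Q_0[y]$. It has two rational points over $p$. Take one as the origin. By Mazur's theorem and the choice of $\Pi$, the other has infinite order. So $E'(\QQ)$ is dense in the identity component of $E'(\RR)$. Since $Q_0>0$ on $C_\Pi(\RR)$, the map $E'(\RR)\to C_\Pi(\RR)$ is an unramified covering of a circle, and this component maps onto it. All points in the image of $E'(\QQ)$ have class $\kappa(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-4}(1)]
If $T_Q$ is minimal, the vectors $y_j$ in \eqref{eq-crit} span $\RR^n$ and are zeros of $Q_1$. One of them lies outside its kernel.

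Conversely, suppose that $X(\QQ)\ne\emptyset$. Let $S$ be positive definite with $\langle Q_1,S\rangle=0$. The traceless form $S^{1/2}Q_1S^{1/2}$ vanishes on each vector of some orthonormal basis $e_1,\dots,e_n$. So $S=\sum v_jv_j^t$, where the $v_j=S^{1/2}e_j$ are real zeros of $Q_1$. By \eqref{eq-norm}, it follows that $Q^{-1}$ is interior, in the hyperplane $Q_1^\perp$, to the cone spanned by the $v_jv_j^t$ for finitely many real zeros $v_j$.

The set $X(\RR)$ is dense in the real quadric, since adding a small multiple of a smooth zero to a kernel vector gives a smooth zero. By Lemma~\ref{lem-dense}, we can perturb the $[v_j]$ to rational points of one class, keeping $Q^{-1}$ in the cone. Representatives of a common level then satisfy \eqref{eq-crit}.
\end{proof}

\begin{rem}
Let $Q$ be any positive definite matrix over a real quadratic field, and let $Q'$ be its conjugate. In the coordinates given by pairs of embeddings, $\D(Q)$ is a $2\times2$ matrix with diagonal entries $n$. So $Q$ is balanced if and only if
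$$\tr(Q'Q^{-1})\,\tr(QQ'^{-1})=n^2.$$
\end{rem}

\begin{example}
A product of three circles that is not minimal, although its square is.

Let $\alpha=(\sqrt{109}-13)/30$ and $Q=\operatorname{diag}(1+\alpha,\,1+2\alpha,\,1-5\alpha)$. The derivative of $(1+t)(1+2t)(1-5t)$ is $-2(15t^2+13t+1)$, which vanishes at $\alpha$. So $Q$ is normalized, with $Q_1=x^2+2y^2-5z^2$. This form has no nonzero rational zero, because $-2$ is not a square modulo $5$. Hence $T_Q$ is not minimal. On the other hand, $Q_1\oplus Q_1$ vanishes at $(1,0,1,2,0,0)$, so $T_Q\times T_Q$ is minimal.
\end{example}

\subsection{Flat $3$-tori}
\begin{proof}[Proof of Theorem~\ref{thm-4}(2)]
The conditions are sufficient by Lemma~\ref{lem-crit}. For necessity we follow the case analysis of \cite[Section 4.1]{LWX2}. Take a solution of \eqref{eq-crit}. After a rational change of coordinates, $y_1,y_2,y_3$ are the coordinate vectors. By Proposition~\ref{prop-nec}, $Q_1,\dots,Q_r$ have zero diagonal.

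If every $y_j$ were a multiple of a coordinate vector, then $Q^{-1}$, $Q$ and all $Q_i$ would be diagonal, forcing $Q_1=0$. So some vector, say $y_4$, has at least two nonzero coordinates. The forms vanishing at $y_1,\dots,y_4$ make up a space of dimension $2$. Hence $r=2$, and $Q_1,Q_2$ span this space.

Suppose that a coordinate of $y_4$ vanishes, say the third. Then the space is spanned by $x_1x_3$ and $x_2x_3$. By \eqref{eq-norm}, the $(1,3)$ and $(2,3)$ entries of $Q^{-1}$ vanish. The same then holds for $Q$ and its components, again forcing $Q_1=0$. So $[y_1],\dots,[y_4]$ are in general position, and they are the only common points of the two conics. Every $y_j$ therefore equals one of $\pm y_1,\dots,\pm y_4$, and \eqref{eq-crit} gives the remaining conditions.
\end{proof}

Finally, for an algebraic $Q$, testing whether it is balanced and computing \eqref{eq-comp} are problems of linear algebra over $\QQ$. The condition in Theorem~\ref{thm-4}(1) is decidable by the Hasse--Minkowski theorem \cite{Serre}, and the one in Theorem~\ref{thm-4}(2) is a finite computation. This proves the last assertion of Theorem~\ref{thm-4}.

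\end{document}
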